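\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
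\DeclareMathOperator{\Kill}{Kill}

\title{Short proofs of the theorems of Singer and Gromov\\ for Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pecastaing proved for Cartan geometries a version of Singer's homogeneity theorem, an integrability theorem for Killing generators, and a version of Gromov's theorem on orbits of local automorphisms. We deduce all three from one proposition, whose proof comes down to the definition of the bracket of vector fields, the Jacobi identity and a linear differential equation. The argument also covers Cartan geometries with an additional structure, and it integrates Killing generators of order $\dim G$, one less than in the original statement.
\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a simpler proof of the main results of Pecastaing's paper \cite{pecastaing}. They say that the local symmetries of a Cartan geometry are detected by finitely many derivatives of its curvature, the number of derivatives depending only on the model space. We prove them with no added hypothesis and no loss in the bounds.

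\subsection{Singer's theorem and its extension}

Singer \cite{singer} showed that a connected Riemannian manifold is locally homogeneous once its curvature tensor and enough of its covariant derivatives agree at all points, up to linear isometry. For a Cartan geometry modeled on $G/P$, the curvature and its first $r$ derivatives form a $P$-equivariant map on a principal bundle. The geometry is called $r$-infinitesimally homogeneous when the image of this map is one orbit. Singer's result then takes the following form \cite[Theorem 1]{pecastaing}.

\begin{thm}
\label{thm:singer}
A Cartan geometry modeled on $G/P$ on a connected manifold is locally homogeneous as soon as it is $d$-infinitesimally homogeneous, where $d=\dim P$.
\end{thm}

The original proof reduces the structure group, builds a Lie algebra from the reduced bundle, integrates it to a local group action by a theorem of Palais, and extends the resulting vector fields to the whole bundle. We need none of these steps: the theorem will follow from Proposition \ref{prop:main} by counting dimensions.

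\subsection{Killing generators and Gromov's theorem}

Gromov \cite{gromov} described, on an open dense set, the orbits of the local automorphisms of a rigid geometric structure of algebraic type. The hard step is to produce local symmetries from finite order data. Building on Nomizu's work \cite{nomizu}, Melnick \cite{melnick} formulated this step for Cartan geometries in terms of \emph{Killing generators} and settled the analytic case. In the smooth case one has the next two statements \cite[Theorems 2 and 3]{pecastaing}.

\begin{thm}[Integrability]
\label{thm:frobenius}
Consider a Cartan geometry $(M,\hM,\omega)$ modeled on $G/P$, and let $m=\dim G$. Then $M$ has an open dense subset $M^{int}$ with the following property. If $\hx\in\hM$ lies over $x\in M^{int}$, every Killing generator of order $m$ at $\hx$ equals $\omega(Y(\hx))$, where $Y$ is the lift of a local Killing field defined near $x$.
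\end{thm}

The statement in \cite{pecastaing} concerns generators of order $m+1$, which are in particular generators of order $m$.

\begin{thm}[Orbits]
\label{thm:orbits}
Consider a Cartan geometry on $M$ modeled on $G/P$, such that $\Ad_{\g}(P)$ is an algebraic subgroup of $\GL(\g)$. There are disjoint open sets $\Omega_1,\ldots,\Omega_l$, invariant under local automorphisms and with dense union $\Omega$, such that the $\Aut^{loc}$-orbits in $\Omega_i$ are closed submanifolds of $\Omega$ whose dimension depends only on $i$.
\end{thm}

Pecastaing reduces Theorem \ref{thm:frobenius} to the case of a parallelism and applies the Frobenius theorem to a distribution on the manifold of Killing generators. The tangency of this distribution rests on a transport lemma adapted from \cite{melnick} and proved in an appendix. Its involutivity is checked by a computation with structure functions. The refinement of Frances \cite[Annex A]{frances} builds on that proof. Another route is Cartan's method for coframes of constant rank, which uses functional dependence of the invariants and the Frobenius theorem on a product of two manifolds. See \cite[Chapter 14]{olver}, and \cite{kruglikov} for a sketch of its use for Cartan geometries. Orbits of local automorphisms are also treated in McKay's notes \cite{mckay}.

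Our strategy is borrowed from Console and Olmos \cite{console}. They prove Singer's theorem for metrics by finding a parallel flat subbundle for Kostant's connection \cite{kostant}, with the help of the Ricci identity and the two Bianchi identities, and they note that this applies to torsion free affine connections. The connection we use is also known. \v{C}ap \cite[\S\S 3.2--3.3]{cap} defined it on the adjoint tractor bundle of a parabolic geometry and computed its curvature, and the distribution of \cite{pecastaing} is its horizontal distribution. Stopping a decreasing chain of subspaces at its first repetition is a device common to \cite{singer,console,pecastaing}.

The simplification comes from writing this connection on the total space of the bundle, where differentiating along an $\omega$-constant field is just taking the bracket with it. That the Killing generators form a parallel subbundle is then the one line (\ref{eq:parallel}), which replaces the transport lemma. That this subbundle is flat is the one line (\ref{eq:flat}), which replaces the involutivity computation. We use neither the Frobenius theorem nor a reduction to parallelisms. For Theorem \ref{thm:orbits}, we work directly in $M$ and squeeze each orbit between two submanifolds of the same dimension.

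\subsection{Organization of the paper}

The definitions are gathered in Section \ref{s:background}. Section \ref{s:singer} proves the central proposition and then Theorem \ref{thm:singer}. Theorems \ref{thm:frobenius} and \ref{thm:orbits} are deduced in Section \ref{s:gromov}, which ends with the case of an additional geometric structure.

\subsection*{Conventions and notations}

Manifolds are smooth and second countable, and submanifolds are embedded. The Lie group $G$ is connected, and $P$ is a closed subgroup containing no non-trivial normal subgroup of $G$. Their Lie algebras are $\g$ and $\p$. We put $m=\dim G$, $d=\dim P$ and $n=m-d$. The derivative of a vector valued function $F$ along a vector field $Y$ is written $Y.F$. Results of \cite{pecastaing} are numbered as in the arXiv version.

\section{Geometric background}
\label{s:background}

We refer to \cite{sharpe} for the general theory and for examples.

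\begin{dfn}
A \emph{Cartan geometry} $(M,\hM,\omega)$ modeled on $G/P$ consists of a principal $P$-bundle $\pi:\hM\to M$ and a $\g$-valued $1$-form $\omega$ on $\hM$. The form is required to be an isomorphism on each tangent space, to send the fundamental field of each $A\in\p$ to $A$, and to satisfy $R_p^*\omega=\Ad(p^{-1})\omega$ for $p\in P$.
\end{dfn}

Thus $\dim\hM=m$ and $\dim M=n$. The \emph{$\omega$-constant fields} $\tA=\omega^{-1}(A)$, $A\in\g$, span $T\hM$. Those with $A\in\p$ span the vertical bundle $\V=\Ker T\pi$. The \emph{curvature map} $K:\hM\to V=\Hom(\Lambda^2(\g/\p),\g)$ is given by
\begin{equation}
\label{eq:K}
K(A,B)=[A,B]-\omega([\tA,\tB]).
\end{equation}

\subsection{Local automorphisms and Killing fields}

A \emph{local automorphism} is a diffeomorphism between open subsets of $M$ covered by a principal bundle isomorphism that preserves $\omega$. The orbits of this pseudo-group are the \emph{$\Aut^{loc}$-orbits}, and the geometry is \emph{locally homogeneous} if $M$ is one orbit.

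A \emph{local Killing field} is a vector field on an open set $U\subset M$ whose local flow consists of local automorphisms. If $Y$ is a $P$-invariant vector field on $\pi^{-1}(U)$ with $\Lie_Y\omega=0$, its local flow commutes with $P$ and preserves $\omega$. Hence $Y$ projects to a local Killing field, of which it is the \emph{lift}.

If local Killing fields $X_1,\ldots,X_e$ are linearly independent at $x$, their flows define a map
\begin{equation}
\label{eq:psi}
\psi(t_1,\ldots,t_e)=\phi^{t_1}_{X_1}\circ\cdots\circ\phi^{t_e}_{X_e}(x).
\end{equation}
It is an immersion near $0\in\R^e$, and its image lies in the $\Aut^{loc}$-orbit of $x$.

\subsection{Derivatives of the curvature and Killing generators}

Set $D^jK(A_1,\ldots,A_j)=\tA_1.\cdots.\tA_j.K$ and
\[
\D^rK=(K,D^1K,\ldots,D^rK):\hM\longrightarrow\W^r=\bigoplus_{j=0}^r\Hom(\otimes^j\g,V).
\]
We agree that $\D^{-1}K$ is the zero map to $\W^{-1}=\{0\}$. Since $R_p$ sends $\tA$ to the $\omega$-constant field of $\Ad(p^{-1})A$, these maps are $P$-equivariant for the right action on $\W^r$ induced by $\Ad$. They are invariant under lifts of local automorphisms, which preserve every $\tA$.

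\begin{dfn}
The geometry is \emph{$r$-infinitesimally homogeneous} if the image of $\D^rK$ is a single $P$-orbit. For $r\geq0$, let
\[
E_r=\Ker T(\D^{r-1}K)\subset T\hM .
\]
The \emph{Killing generators of order $r$} at $\hx$ are the elements of $\Kill^r(\hx)=\omega(E_r(\hx))$.
\end{dfn}

We have $T\hM=E_0\supset E_1\supset\cdots$, and lifts of local Killing fields are tangent to every $E_r$. Each $E_r$ is $P$-invariant, so $k_r(x)=\dim E_r(\hx)$ depends only on $x=\pi(\hx)$. Finally, if $F=\D^{r-1}K$, the components of $K$, of $F$ and of $\tA.F$ are linear functions of $\D^rK$. Hence every vector field $Y$ tangent to $E_{r+1}$ satisfies
\begin{equation}
\label{eq:tangent}
Y.K=0,\qquad Y.F=0,\qquad Y.(\tA.F)=0\quad\text{for all }A\in\g .
\end{equation}

\section{Singer's theorem for Cartan geometries}
\label{s:singer}

\subsection{Flat bundles of Killing generators}

The following lemma is classical. We include its usual proof, since it is the only integration needed to construct Killing fields.

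\begin{lem}
\label{lem:flat}
Let $\nabla$ be a connection with zero curvature on a vector bundle over an open ball centered at $0\in\R^n$. Every vector $v$ of the fiber at $0$ extends to a parallel section.
\end{lem}

\begin{proof}
Parallel transport of $v$ along the rays $t\mapsto ty$ gives a smooth section $Y$ with $\nabla_\rho Y=0$, where $\rho=\sum y_i\partial_i$. Put $S_i=\nabla_{\partial_i}Y$. As the curvature vanishes and $[\rho,\partial_i]=-\partial_i$, we get $\nabla_\rho S_i=-S_i$. So $t\mapsto tS_i(ty)$ is parallel along each ray. It vanishes at $t=0$, whence $S_i=0$.
\end{proof}

All the theorems will be derived from the next statement.

\begin{prop}
\label{prop:main}
Suppose that for some $s\geq0$ the functions $k_s$ and $k_{s+1}$ are constant and equal on an open set $U\subset M$. Let $\hx$ lie over $x\in U$, and let $v\in E_s(\hx)$. Then there is a local Killing field near $x$ whose lift $Y$ is tangent to $E_{s+1}$ and satisfies $Y(\hx)=v$.
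\end{prop}

\begin{proof}
Over $\pi^{-1}(U)$, the map $F=\D^{s-1}K$ has constant rank, so $E=E_s=E_{s+1}$ is a smooth subbundle of the tangent bundle. For vector fields $X,Y$ on $\hM$, define $\nabla_XY$ by
\begin{equation}
\label{eq:nabla}
\omega(\nabla_XY)=(\Lie_Y\omega)(X)=\omega([X,Y])+Y.\omega(X).
\end{equation}
The middle term is tensorial in $X$ and the last expression obeys the Leibniz rule in $Y$, so $\nabla$ is a linear connection on $T\hM$. Moreover $\nabla_XY=[X,Y]$ whenever $Y.\omega(X)=0$, and in particular whenever $X$ is $\omega$-constant.

\medskip
\noindent\emph{1. The connection preserves $E$.} If $Y$ is a local section of $E=E_{s+1}$, then (\ref{eq:tangent}) gives
\begin{equation}
\label{eq:parallel}
(\nabla_{\tA}Y).F=[\tA,Y].F=\tA.(Y.F)-Y.(\tA.F)=0 .
\end{equation}
So $\nabla_{\tA}Y$ is a section of $E_s=E$.

\medskip
\noindent\emph{2. It is flat on $E$.} For the same $Y$, we have $Y.\omega([\tA,\tB])=-(Y.K)(A,B)=0$ by (\ref{eq:K}) and (\ref{eq:tangent}). Therefore the curvature tensor $R^\nabla$ satisfies
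\begin{equation}
\label{eq:flat}
R^\nabla(\tA,\tB)Y=[\tA,[\tB,Y]]-[\tB,[\tA,Y]]-[[\tA,\tB],Y]=0
\end{equation}
by the Jacobi identity.

\medskip
\noindent\emph{3. Construction of the Killing field.} Take a section $\sigma$ of $\pi$ over a coordinate ball $U'\subset U$ centered at $x$, with $\sigma(x)=\hx$. The pulled back connection on $\sigma^*E$ is flat, so Lemma \ref{lem:flat} gives a parallel section $Y_0$ with $Y_0(x)=v$. The formula $Y(\sigma(y).p)=(R_p)_*Y_0(y)$ defines a $P$-invariant section $Y$ of $E$ on $\pi^{-1}(U')$.

At a point of $\sigma(U')$, the form $\Lie_Y\omega=\omega(\nabla Y)$ vanishes on vectors tangent to $\sigma(U')$, because $Y_0$ is parallel. It vanishes on vertical vectors too, because the invariance of $Y$ gives $[\tA,Y]=0$ for $A\in\p$. So it is zero at these points. Since $R_p^*(\Lie_Y\omega)=\Ad(p^{-1})\Lie_Y\omega$, it is zero on all of $\pi^{-1}(U')$.
\end{proof}

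\subsection{Proof of Theorem \ref{thm:singer}}

Let $0\leq r\leq d+1$. By hypothesis, the image of $F=\D^{r-1}K$ is a single $P$-orbit, of some dimension $\delta\leq d$. By equivariance, $TF|_{\V}$ has rank $\delta$ everywhere. The rank of $TF$ is nowhere larger. Otherwise some linear projection of the orbit to $\R^{\delta+1}$ would have interior points, whereas a smooth image of a $\delta$-dimensional manifold in $\R^{\delta+1}$ has measure zero. Hence
\[
k_r\equiv m-\delta\qquad\text{and}\qquad E_r+\V=T\hM .
\]

The $d+2$ constants $k_0\geq\cdots\geq k_{d+1}$ lie in $\{m-d,\ldots,m\}$, so $k_s=k_{s+1}$ for some $s\leq d$. As $E_s$ projects onto $TM$, Proposition \ref{prop:main} shows that every tangent vector of $M$ is the value of a local Killing field. By (\ref{eq:psi}) with $e=n$, all $\Aut^{loc}$-orbits are open. Since $M$ is connected, there is only one. \qed

\section{Gromov's theorem on orbits of local automorphisms}
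\label{s:gromov}

\subsection{Integrability theorem}
\label{ss:integrability}

The rank of a continuous family of linear maps is locally constant on an open dense set: in any non-empty open set, the points where it is largest form a non-empty open subset. Therefore
\[
M^{int}=\{x\in M \mid k_1,\ldots,k_m\text{ are constant near }x\}
\]
is open and dense. Like the functions $k_r$, it is invariant under local automorphisms.

\begin{proof}[Proof of Theorem \ref{thm:frobenius}]
Let $x\in M^{int}$, and let $U$ be an open neighbourhood of $x$ on which $k_1,\ldots,k_m$ are constant. If $k_m=0$ on $U$, the zero field does the job. Otherwise the $m+1$ constants $k_0\geq\cdots\geq k_m$ lie in $\{1,\ldots,m\}$, so $k_s=k_{s+1}$ on $U$ for some $s<m$. Since $E_m\subset E_s$, Proposition \ref{prop:main} concludes the proof.
\end{proof}

\begin{rem}
We also recover the integrability statement of \cite[Theorem 2.2]{frances}, in which only one rank is assumed constant. Let $r\geq m$, and let $k_r$ be constant on an open set $U$. Theorem \ref{thm:frobenius} gives $E_r=E_{r+1}$ over $U\cap M^{int}$. A local section of the bundle $E_r$ over $\pi^{-1}(U)$ thus annihilates $\D^rK$ on a dense subset of its domain, hence on all of it. So $k_r=k_{r+1}$ on $U$, and Proposition \ref{prop:main} applies at every point of $U$.
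\end{rem}

\subsection{Structure of orbits}
\label{ss:orbits}

Algebraicity enters only through a standard property of orbits. Recall from \cite[\S\S 2.2 and 2.8]{bcr} that the image of a semi-algebraic set under a semi-algebraic map is semi-algebraic. Recall also that the closure of a non-empty semi-algebraic set $S$ is semi-algebraic, with $\dim\overline{S}=\dim S$ and $\dim(\overline{S}\setminus S)<\dim S$.

\begin{lem}
\label{lem:algebraic}
Let $P$ act smoothly, with semi-algebraic orbits, on a semi-algebraic submanifold $N$ of a real vector space. Then each orbit $Q$ is a submanifold, and the other orbits in its closure have dimension less than $\dim Q$.
\end{lem}

\begin{proof}
Closures are taken in $N$. The closure of $\overline{Q}\setminus Q$ is invariant and has dimension less than $\dim Q$. This gives the second claim. It also shows that this closure does not contain $Q$, hence does not meet it. So $Q$ is locally closed, and thus locally compact. A transitive action of a second countable Lie group on a locally compact Hausdorff space identifies that space homeomorphically with the quotient by a stabilizer \cite[Chapter II, Theorem 3.2]{helgason}. Therefore $Q$ is embedded.
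\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
Let $\Phi=\D^{m-1}K$, so that $\Ker T\Phi=E_m$. The $P$-orbits in $\W^{m-1}$ are those of an algebraic representation of $\Ad_\g(P)$, so Lemma \ref{lem:algebraic} applies to them. Let $\delta(x)$ be the dimension of the orbit $\Phi(\hx).P$, that is, the rank of $T_{\hx}\Phi|_{\V}$. Let $\Omega$ be the set of points of $M^{int}$ near which $\delta$ is constant. It is open and dense. The non-empty level sets $\Omega_1,\ldots,\Omega_l$ of $(k_m,\delta)$ in $\Omega$ are open, disjoint and invariant under local automorphisms.

Fix an $\Aut^{loc}$-orbit $\Orb\subset\Omega_i$, and let $e$ be the value of $k_m+\delta-d$ on $\Omega_i$. The set $Q=\Phi(\pi^{-1}(\Orb))$ is a single $P$-orbit, and $\Orb$ is contained in the $\Aut^{loc}$-invariant set
\[
Z=\Omega_i\cap\pi(\Phi^{-1}(Q)).
\]
This set is closed in $\Omega_i$. Indeed, $\Phi$ maps the fiber over a limit point of $Z$ in $\Omega_i$ onto an orbit in $\overline{Q}$ of the same dimension as $Q$, and this orbit is $Q$ by Lemma \ref{lem:algebraic}.

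We claim that near each $z\in Z$, the set $Z$ is an $e$-dimensional submanifold contained in the $\Aut^{loc}$-orbit of $z$. Choose a local section $\sigma$ of $\pi$ near $z$, and put $\hz=\sigma(z)$. Near $\Phi(\hz)$, write $Q$ as the zero set of a submersion $h$. Near $z$, the set $Z$ is then the zero set of $f=h\circ\Phi\circ\sigma$. Since $T_{\Phi(\hz)}Q=T\Phi(\V_{\hz})$, the kernel of $T_{\hz}(h\circ\Phi)$ is $E_m(\hz)+\V_{\hz}$, and it has dimension $k_m+\delta$. Hence
\[
\Ker T_zf=\pi_*E_m(\hz),\qquad \dim\Ker T_zf=e .
\]
Choose $n-e$ components of $f$ with independent differentials at $z$. Near $z$, they cut out an $e$-dimensional submanifold $S$ containing $Z$.

On the other hand, Theorem \ref{thm:frobenius} provides local Killing fields whose values at $z$ form a basis of $\pi_*E_m(\hz)$. The corresponding immersion (\ref{eq:psi}) maps a neighbourhood of $0\in\R^e$ into the orbit of $z$, hence into $Z$, hence into $S$. By the inverse function theorem, its image contains a neighbourhood of $z$ in $S$. This proves the claim.

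Thus $Z$ is a closed $e$-dimensional submanifold of $\Omega_i$, partitioned into $\Aut^{loc}$-orbits that are open in $Z$. Each of them is then also closed in $Z$. As $\Omega_i$ is closed in $\Omega$, the orbit $\Orb$ is a closed $e$-dimensional submanifold of $\Omega$.
\end{proof}

\begin{rem}
Gromov's dense orbit theorem follows under the same hypothesis. A dense $\Aut^{loc}$-orbit meets $\Omega$, so it is a closed and dense subset of $\Omega$, and equals $\Omega$.
\end{rem}

\subsection{Extension to additional structures}

Let $W$ be a manifold with a right $P$-action and $\varphi:\hM\to W$ an equivariant map, such as the one defined by a tensor field on $M$. We now consider only the local automorphisms and Killing fields whose lifts preserve $\varphi$.

Following \cite{pecastaing}, define maps $\Phi_r:\hM\to W_r$ by $\Phi_{-1}=0$, $\Phi_0=(K,\varphi)$, $W_0=V\times W$ and, for $r\geq0$,
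\begin{gather*}
W_{r+1}=\{(w,\alpha)\mid w\in W_r,\ \alpha\in\Hom(\g,T_wW_r)\},\\
\Phi_{r+1}(\hx)=(\Phi_r(\hx),\,T_{\hx}\Phi_r\circ\omega_{\hx}^{-1}).
\end{gather*}
They are equivariant for the actions $(w,\alpha).p=(w.p,\,T_wR_p\circ\alpha\circ\Ad(p))$, and invariant under the lifts that preserve $\varphi$. Put $E_r^\varphi=\Ker T\Phi_{r-1}$. Let $M^{int}_\varphi\subset M$ be the open dense set over which the dimensions of $E_1^\varphi,\ldots,E_m^\varphi$ are locally constant. The last statement contains Theorems 4 and 5 of \cite{pecastaing}.

\begin{thm}
\label{thm:general}
\begin{enumerate}
\item Over $M^{int}_\varphi$, every vector of $E^\varphi_m$ is a value of the lift of a local Killing field preserving $\varphi$.
\item Suppose that $W$ is a smooth quasi-projective real variety, and that $P$ is a real algebraic group acting algebraically on $\g$ and on $W$. Then the conclusion of Theorem \ref{thm:orbits} holds for the local automorphisms preserving $\varphi$.
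\end{enumerate}
\end{thm}

\begin{proof}
1. If $r\geq0$ and $\Phi_r$ reads $F$ in a chart of $W_r$, then $\Phi_{r+1}$ reads $(F,A\mapsto\tA.F)$ in the induced chart of $W_{r+1}$. So (\ref{eq:tangent}) holds locally for the spaces $E_r^\varphi$. Steps 1 and 2 of Proposition \ref{prop:main} are local and use only (\ref{eq:K}) and (\ref{eq:tangent}), while step 3 uses only the flatness and $P$-invariance of $E$. The proposition therefore holds for the $E_r^\varphi$. The field it produces is tangent to $E_1^\varphi$, so its flow preserves $\varphi$. The count of Section \ref{ss:integrability} now gives the assertion.

2. Sending a line to the orthogonal projection onto it embeds real projective space in a space of matrices. So $W_0$ is a semi-algebraic submanifold of a vector space, with a smooth semi-algebraic action of $P$. Tangent bundles of such submanifolds and derivatives of such maps are semi-algebraic, so the same is true of every $W_r$. Lemma \ref{lem:algebraic} thus applies to $W_{m-1}$. The proof in Section \ref{ss:orbits} used only this lemma, the equivariance and invariance of $\Phi$, and the integrability of the vectors of $\Ker T\Phi$. By the first assertion, it applies unchanged to $\Phi=\Phi_{m-1}$.
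\end{proof}

\end{document}
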